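\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Sep{{\sf Sep}}
\def\Sepp{{\sf Sepp}}
\def\lcm{{\sf lcm}}

\title{Lower Bounds on Words Separation:\\ Why Do the Short Identities Hold?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two words cannot be separated by a deterministic finite automaton with $k$ states exactly when they form an identity in the full transformation semigroup $T_k$. Bulatov, Karpova, Shur, and Startsev (2016) found identities in $T_k$ that beat the unary one for infinitely many $k$, and positive identities of length $e^{\frac23k+O(k/\log k)}$ in the symmetric group $S_k$. We give simpler proofs of both theorems in their full strength. For $T_k$, we observe that any two transformations satisfy one of two absorption laws, either of which turns the two sides of the identity into the same word. For $S_k$, we obtain both exponents of the identity by removing an interval of primes from the least common multiple of $1,\ldots,k$.
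\end{abstract}

\section{Introduction}

How much memory does a machine need to tell two given words apart? For finite automata, the question goes back to Goral\v{c}\'{\i}k and Koubek \cite{GoKo86}. A lower bound requires two short words on which all small automata behave alike, and this is a matter of algebra. We start with the notation.

A deterministic finite automaton (dfa) \emph{separates} two words if they take its initial state to different states. Let $\Sep(n)$ be the least $k$ such that every two distinct words of length at most $n$ over $\{x,y\}$ are separated by some dfa with $k$ states. The function $\Sepp(n)$ is defined in the same way, using only dfa's in which each letter permutes the states.

By $T_k$ and $S_k$ we denote the semigroup of all selfmaps and the group of all permutations of $\{1,\ldots,k\}$. Maps act on the right: $q.f$ is the image of $q$ under $f$, and $q.fg=(q.f).g$. The identity map is $1$, and $f^0=1$. Distinct words $u,v$ form an \emph{identity} in $T_k$, written $u\equiv_k v$, if they have the same value for all $x,y\in T_k$. If they have the same value for all $x,y\in S_k$, they form a \emph{positive identity} in $S_k$, written $u\cong_k v$. The \emph{length} of an identity is the length of its longer side. A dfa with $k$ states is just a choice of $x,y\in T_k$ and of an initial point, and a smaller dfa can be padded with fixed points. This gives the following standard fact.

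\begin{fact}\label{f:sep}
If $T_k$ has an identity of length at most $n$, then $\Sep(n)>k$. If $S_k$ has a positive identity of length at most $n$, then $\Sepp(n)>k$.
\end{fact}

Write $\lcm(k)$ for the least common multiple of $1,\ldots,k$. The classical logarithmic lower bound on $\Sep$ comes from the unary identity
\begin{equation}\label{unary}
x^{k-1}\equiv_k x^{k-1+\lcm(k)}.
\end{equation}
Bulatov, Karpova, Shur, and Startsev \cite{BKSS} were the first to beat \eqref{unary}, by their main result \cite[Theorem~8]{BKSS}. They also constructed positive identities in $S_k$ showing that $\Sepp(n)\ge(\frac32-o(1))\log n$ \cite[Theorem~16]{BKSS}.

Later work has gone after stronger bounds. Karpova and Shur \cite{KaSh21} showed that the length in the second theorem is optimal for identities of its shape. Xu and Regan \cite{XuRe26} used a recursive construction, with a considerably longer proof, to get $\Sepp(n)=\Omega(\log n\log\log n)$. A bound of this order for $\Sep$ is claimed by Howe, Huffman, Kohlmeyer, and Kruer \cite{HHKK26}.\footnote{Our descriptions of \cite{KaSh21} and \cite{HHKK26} rely on the accounts in \cite{XuRe26} and \cite{Bat26}, respectively.} On the other side, Chase \cite{Cha21} proved $\Sep(n)=O(n^{1/3}\log^7n)$, and a preprint of Bathie \cite{Bat26} gives $O(n^{1/4}\log^8n)$.

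Our aim is to simplify the proofs of the two theorems of \cite{BKSS}; the simplest earlier proofs known to us are the original ones. The statements, and the key idea of playing $xy$ against $yx$, belong to \cite{BKSS}, but no result of that paper is used below. Section~\ref{s:semi} deals with $T_k$ and uses no outside results. Section~\ref{s:grou} deals with $S_k$ and, like the original argument, needs the Prime Number Theorem to estimate the length.

\section{Identities in $T_k$}\label{s:semi}

\begin{theorem}[{\cite[Theorem~8]{BKSS}}]\label{t:sem}
For every $k\ge2$, one has the identity
\begin{equation}\label{short}
(xy)^{k-2+\lcm(k-1)}(yx)^k(xy)^{k-1}\equiv_k(xy)^{k-2}(yx)^k(xy)^{k-1+\lcm(k-1)},
\end{equation}
whose length is $2\lcm(k-1)+6(k-1)$.
\end{theorem}

\begin{corollary}[{\cite[Corollary~9]{BKSS}}]\label{c:sem}
Identity \eqref{short} is shorter than \eqref{unary} whenever $k\ge5$ has the form $p^i$ with $p$ an odd prime and $i\ge1$.
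\end{corollary}

\begin{proof}[Proof of Theorem~\ref{t:sem}]
Let $x,y\in T_k$, $a=xy$, $b=yx$, and $L=\lcm(k-1)$. It suffices to show that
\[
\text{(A)}\quad a^{k-2+L}=a^{k-2}\qquad\text{or}\qquad\text{(B)}\quad b^ka^{k-1}=a^{k-1},
\]
since (A) turns both sides of \eqref{short} into $a^{k-2}b^ka^{k-1}$, and (B) turns both into $a^{2k-3+L}$.

Suppose (B) fails. Then $a^{k-1}$ is not constant, and $a^k\ne1$ (otherwise $x$ is invertible and $b^k=x^{-1}a^kx=1$). Every orbit $q,\,q.a,\,q.a^2,\ldots$ consists of a tail of $t\ge0$ points followed by a cycle of $c\ge1$ points, where $t+c\le k$. Now $t=k-1$ would make $a^{k-1}$ constant, and $c=k$ would give $a^k=1$. So $t\le k-2$ and $c$ divides $L$, which gives (A).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sem}]
Here $\lcm(k)=pL$, so the length of \eqref{unary} exceeds that of \eqref{short} by $(p-2)L-5(k-1)$. This number is positive, because $L\ge(k-1)(k-2)$ and $(p-2)(k-2)\ge7$ for all the values of $k$ in question.
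\end{proof}

\begin{remark}
The proof in \cite{BKSS} runs a dfa on both sides of \eqref{short}. It has three cases, according to the state reached after the prefix $(xy)^{k-2}$, and each case has its own reason for the two runs to meet. One case borrows an argument from an earlier proposition. Another passes from the cycle through that state to all cycles of $xy$, in order to control the run after the factor $(yx)^k$.

The two extreme orbits above, $t=k-1$ and $c=k$, appear in that proof as well. The new point is that the single equation (B) covers both, while in all other situations (A) holds as an equality of maps. Thus we never follow a state through the words, and one orbit count is all the combinatorics required.
\end{remark}

\section{Positive Identities in $S_k$}\label{s:grou}

We use the Prime Number Theorem in the following form (see \cite[Theorem~6.9]{MoVa07}): for $z\ge2$,
\begin{equation}\label{pnt}
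\log\lcm(\lfloor z\rfloor)=z+O\Big(\frac z{\log z}\Big),\qquad
\sum_{p\le z,\ p\text{ prime}}\log p=z+O\Big(\frac z{\log z}\Big).
\end{equation}

\begin{theorem}[{\cite[Theorem~16]{BKSS}}]\label{t:grou}
For every $k\ge2$ there are positive integers $\alpha,\beta$ such that
\begin{equation}\label{ab}
(xy)^\alpha(yx)^\beta\cong_k(yx)^\beta(xy)^\alpha,
\end{equation}
and the length of this identity is $e^{\frac23k+O(k/\log k)}$.
\end{theorem}

\begin{corollary}[{\cite[Corollary~17]{BKSS}}]\label{c:grou}
There is a constant $C$ such that $\Sepp(n)\ge\frac32\log n-C\frac{\log n}{\log\log n}$ for all large $n$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{t:grou}]
Let $P$ and $R$ be the products of the primes in $(\frac k3,\frac{2k}3]$ and in $(\frac{2k}3,k]$, respectively, and put
\[
\alpha=\lcm(k)/R,\qquad\beta=\lcm(k)/P.
\]
By \eqref{pnt}, both $\alpha$ and $\beta$ are $e^{\frac23k+O(k/\log k)}$, and hence so is the length $2(\alpha+\beta)$.

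For $x,y\in S_k$, the conjugate permutations $xy$ and $yx$ have a common order $d$, which divides $\lcm(k)$. A permutation whose order is divisible by distinct primes $p,r$ moves at least $\min(p+r,pr)=p+r$ points. As $p+r>k$ for all primes $p\mid P$ and $r\mid R$, the number $d$ is coprime to $R$ or to $P$. Hence $d$ divides $\alpha$ or $\beta$. So $(xy)^\alpha=1$ or $(yx)^\beta=1$, and \eqref{ab} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:grou}]
Choose $C_0>0$ so that the length of \eqref{ab} is at most $e^{\frac23k+C_0k/\log k}$. Put $C=\frac94C_0$ and $k=\big\lfloor\frac32\log n-C\frac{\log n}{\log\log n}\big\rfloor$. For large $n$ we have $\log n\le k\le\frac32\log n$, so
\[
\frac23k+C_0\frac k{\log k}\le\log n+\Big(\frac32C_0-\frac23C\Big)\frac{\log n}{\log\log n}=\log n.
\]
Then $\Sepp(n)\ge k+1$ by Fact~\ref{f:sep}.
\end{proof}

\begin{remark}
The idea that every order should divide one of two exponents is \cite[Proposition~15]{BKSS}. The bound on the sum of the primes dividing an order is classical; it underlies Landau's work on maximal orders \cite{Lan03}. Exponents assembled from consecutive segments of prime powers are used in \cite{XuRe26}.

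In \cite{BKSS}, the second exponent is built up as a least common multiple times a product of large prime powers. That product is estimated through the number of its factors and their geometric mean, and a threshold is then optimized. Dividing primes out of $\lcm(k)$ makes these steps unnecessary. In particular, prime powers need no attention, because both exponents inherit them from $\lcm(k)$. The price is a longer identity for small $k$, which does not affect the theorem.
\end{remark}

\section{Conclusion}

Each of the two theorems of \cite{BKSS} follows from an alternative between two equations, either of which makes the identity evident:
\begin{itemize}
\item in $T_k$, either $(xy)^{k-2}$ absorbs $(xy)^{\lcm(k-1)}$, or $(xy)^{k-1}$ absorbs $(yx)^k$ on its left;
\item in $S_k$, either $(xy)^{\lcm(k)/R}=1$, or $(yx)^{\lcm(k)/P}=1$.
\end{itemize}
The original proof for $T_k$ was already short, so the gain there is modest and lies in the structure of the argument. For $S_k$, the whole asymptotic computation is replaced by one application of \eqref{pnt}. We claim no new bound on $\Sep$ or $\Sepp$. It would be interesting to find an argument of comparable size for a superlogarithmic lower bound on $\Sep$.

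\end{document}
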